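\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\vote}{\mathrm{vote}}
\newcommand{\LV}{\textup{\texttt{LexVote}}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}

\title{A short proof of polynomial-time trace reconstruction\\ in the low deletion rate regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Trace reconstruction} asks for an unknown string $x\in\zo^n$, given independent copies of it from which each bit has been dropped independently with probability $\delta$. Chen, De, Lee, Servedio and Sinha proved that $O(n^{4/3})$ traces and $O(n^{7/3})$ time suffice for every $x$ when $\delta=n^{-(1/3+\eps)}$. Their algorithm aligns the traces and uses a separate procedure to measure the periodic parts of $x$.

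We give a short, elementary proof of this theorem with better bounds: $\tilde O(n^{2/3})$ traces and $\tilde O(n^2)$ time. To find the next bit of $x$, our algorithm compares a window of each trace lexicographically with the same window of a simulated trace of the bits found so far, and takes a majority vote. It does no alignment and treats all source strings alike.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{trace reconstruction} problem \cite{Lev01,BKKM04} is about recovering a string from copies that have lost some of their symbols. A source string $x\in\zo^n$ is fixed and hidden. A \emph{trace} is made by erasing each bit independently with probability $\delta$ and closing up the gaps; we denote its distribution by $\Del_\delta(x)$. An algorithm receives $n$, $\delta$ and independent traces, and must output $x$ with high probability, whatever $x$ is.

For constant $\delta$, the number of traces needed was bounded by $\exp(\tilde O(n^{1/2}))$ in \cite{HMPW08}, by $\exp(O(n^{1/3}))$ in \cite{DOS17,NP17}, and by $\exp(\tilde O(n^{1/5}))$ in \cite{Cha21}. Burudgunte, Valiant and Wang \cite{BVW26} recently obtained a quasipolynomial bound. Two later preprints give quasipolynomial running time \cite{OAI26a} and a superpolynomial lower bound on the number of traces \cite{OAI26c}.

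\medskip

{\bf The low deletion rate regime.} Polynomial time is possible when $\delta$ is polynomially small. Batu et al.~\cite{BKKM04} showed this for $\delta\le n^{-(1/2+\eps)}$, using their Bitwise Majority Alignment ({\tt BMA}) procedure. Chen, De, Lee, Servedio and Sinha \cite{CDLSS21} reached $\delta=n^{-(1/3+\eps)}$ for every constant $\eps>0$, with $O(n^{4/3})$ traces, $O(n^{7/3})$ time and success probability $9/10$. Their proof shows that {\tt BMA} works robustly until it meets a long subword with a short period, called a \emph{desert}. A second procedure then locates the end of the desert, first coarsely and then exactly, and realigns the traces so that {\tt BMA} can resume.

The preprints \cite{OAI26b,OAI26a} cover the wider range $\delta\le n^{-\eps}$, with polynomially many traces and polynomial time respectively. Both rest on a multiscale Fourier-analytic induction inspired by \cite{BVW26}, and the decoder of \cite{OAI26a} also solves a semidefinite relaxation. Their polynomials have unspecified degree, so as stated they do not give the bounds of \cite{CDLSS21}.

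\subsection{This work: A simple algorithm for the low deletion rate regime}

We prove the following strengthening of the main theorem of \cite{CDLSS21}.

\begin{theorem}[Trace reconstruction by lexicographic voting]\label{thm:main}
Let $n$ exceed a suitable absolute constant and let $0<\delta\le\frac1{40}(n\ln n)^{-1/3}$. For every $x\in\zo^n$, the algorithm \LV\ draws $O((\delta n+\log n)\log^2 n)$ traces from $\Del_\delta(x)$, runs in time $O(n^2\log^2 n)$, and outputs $x$ with probability at least $1-1/n$.
\end{theorem}

For each fixed $\eps>0$, the rate $\delta=n^{-(1/3+\eps)}$ satisfies the hypothesis once $n$ is large.\footnote{For the finitely many other $n\ge2$, output the longest of a large constant number of traces. With probability at least $9/10$ it is $x$ itself.} The bounds above are then $o(n^{4/3})$ and $o(n^{7/3})$, so Theorem~\ref{thm:main} contains \cite[Theorem~1]{CDLSS21}. The proof, in Sections~\ref{sec:alg} and~\ref{sec:vote}, uses no outside result other than two standard tail bounds.

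Several ingredients come from earlier work. Recovering $x$ from left to right by majority votes goes back to \cite{BKKM04}, and the known prefix is used to test the next bit in \cite{HMPW08}. From \cite{CDLSS21} we take the choice of a window whose width lies between $\sqrt{\delta n}$ and $1/\delta$. Detecting a difference between two distributions by counting order comparisons between samples is the idea behind classical rank tests such as \cite{MW47}. The new step, to our knowledge, is to make such comparisons between real and simulated traces in the lexicographic order.

\section{Overview of our approach}\label{sec:overview}

\subsection{Overview of \LV}

Suppose we know $x_0,\dots,x_{i-1}$ and want $x_i$. In a trace $\by$, the bit $x_i$ almost always lands within distance $m\approx\sqrt{\delta n\log n}$ of position $(1-\delta)i$. The window of $\by$ of radius $m$ around that position therefore reads $\bg\circ x_i\circ\bh$, where $\bg$ comes from the known prefix and $\bh$ from the unknown remainder. We cannot tell where $\bg$ ends.

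If we were given $\bg$, one lexicographic comparison would reveal $x_i$, whatever $\bh$ is: the window is at least $\bg\circ1$ exactly when $x_i=1$. We are not given $\bg$, but we can sample an independent copy $\bg'$ by running the channel on the known prefix. So we compare the window with $\bg'\circ1$ instead.

By transitivity, the answer is still right if $\bg'\circ1$ equals $\bg\circ1$ or lies on the appropriate side of it. The two sides are equally likely, so the answer is right with probability at least $\frac12+\frac12\Pr[\bg=\bg']$. Finally, $\Pr[\bg=\bg']=\Omega(1/m)$, because $\bg$ is usually one of the $O(m)$ short suffixes of the known prefix. A majority of $O(m^2\log n)$ comparisons therefore gives $x_i$.

\subsection{Discussion}

A deletion occurs in the window with probability about $\delta m$, which can be far larger than the advantage $1/m$ that we are trying to detect. The argument survives this because deletions before $x_i$ affect $\bg$ and $\bg'$ symmetrically, and deletions after $x_i$ affect only $\bh$. The only deletion that must be subtracted from the advantage is that of $x_i$ itself. Periodicity of $x$ plays no part in any of this, so deserts need no special treatment.

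We need both $m\gg\sqrt{\delta n}$ and $\delta m\ll1$. As in \cite{CDLSS21}, these two constraints produce the exponent $1/3$, and our argument does not reach the range $\delta\le n^{-\eps}$ of \cite{OAI26a,OAI26b}.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Notation.} Strings are indexed from $0$, and $\circ$ denotes concatenation. We write $x_{<i}$ for $(x_0,\dots,x_{i-1})$, which is empty when $i=0$. Random strings are set in bold. As in \cite{CDLSS21}, the algorithm knows $\delta$ and can toss a coin of bias $\delta$ in unit time.

\medskip

\noindent{\bf Lexicographic order.} For binary strings of any lengths, $v\preceq v'$ means that either $v$ is a prefix of $v'$, or $v$ has a $0$ at the first position where the two differ. This is a total order, and all strings $g,h$ satisfy
\begin{equation}\label{eq:lex}
g\circ0\circ h\ \prec\ g\circ1\ \preceq\ g\circ1\circ h .
\end{equation}

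\noindent{\bf Tail bounds.} The Chernoff bound \cite[Theorem~2.1]{JLR00} says that a binomial variable with mean $\mu$ differs from $\mu$ by at least $t>0$ with probability at most $2\exp(-t^2/(2\mu+t))$. Hoeffding's inequality \cite{Hoe63} says that if $N$ independent events each have probability at least $\frac12+\gamma$, where $\gamma>0$, then the probability that at most $N/2$ of them occur is at most $\exp(-2\gamma^2N)$.

\section{The main algorithm}\label{sec:alg}

From now on $n$ and $\delta$ are as in Theorem~\ref{thm:main}. Set
\[
m:=\big\lceil 2\sqrt{\delta n\ln n}+2\ln n\big\rceil
\qquad\text{and}\qquad
N:=\lceil 100m^2\ln n\rceil ,
\]
so that $m=O((n\log n)^{1/3})$. The correctness proof uses only two properties of $m$:
\begin{equation}\label{eq:m}
\delta\le\frac1{100m},
\qquad\text{and}\qquad
\Pr\big[\,|\Bin(i,\delta)-\delta i|>m\,\big]\le\frac1{100m}\quad\text{for all }0\le i\le n.
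\end{equation}
The first holds because $\delta m\le2\cdot40^{-3/2}+o(1)<1/100$. For the second, add the inequalities $m^2/2\ge2\delta n\ln n$ and $m^2/2\ge m\ln n$ to get $m^2\ge(2\delta n+m)\ln n$. By the Chernoff bound the probability is then at most $2/n\le1/(100m)$.

\subsection{Description of \LV}

For $0\le i<n$, let $a_i:=\max\{0,\lceil(1-\delta)i\rceil-m\}$. The \emph{$i$-th window} $W_i(v)$ of a string $v$ consists of its bits in positions $a_i,\dots,a_i+2m$, omitting any positions beyond the end of $v$. For strings $y$ and $z$, define
\[
\vote_i(y,z):=\begin{cases}1&\text{if }W_i(y)\succeq W_i(z\circ1),\\ 0&\text{otherwise.}\end{cases}
\]
Algorithm~\ref{alg:main} pairs each real trace $\by^k$ with a simulated trace $\bz^k$ of its output so far.

\begin{algorithm}[ht]
\caption{Algorithm \LV}\label{alg:main}
\DontPrintSemicolon
\KwIn{$n$, $\delta$, and sample access to $\Del_\delta(x)$}
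\KwOut{A string $w\in\zo^n$}
Draw $\by^1,\dots,\by^N$ from $\Del_\delta(x)$, and let $\bz^1,\dots,\bz^N$ be empty strings\;
\For{$i=0,\dots,n-1$}{
Let $w_i$ be the majority of $\vote_i(\by^1,\bz^1),\dots,\vote_i(\by^N,\bz^N)$, breaking a tie arbitrarily\;
For each $k$ independently, append $w_i$ to $\bz^k$ with probability $1-\delta$\nllabel{line:append}\;
}
\Return $w$\;
\end{algorithm}

The algorithm draws $N=O((\delta n+\log n)\log^2n)$ traces. Each of its $nN$ votes compares two strings of length at most $2m+1$, so it runs in time $O(nNm)=O(n^2\log^2n)$. Its correctness rests on the following theorem, which we prove in Section~\ref{sec:vote}.

\begin{theorem}\label{thm:vote}
Let $x\in\zo^n$ and $0\le i<n$. If $\by\sim\Del_\delta(x)$ and $\bz\sim\Del_\delta(x_{<i})$ are independent, then
\[
\Pr\big[\vote_i(\by,\bz)=x_i\big]\ge\frac12+\frac1{10m}.
\]
\end{theorem}

\subsection{Correctness of \LV}

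Toss all the coins for line~\ref{line:append} in advance. Let $\bz^{k,i}$ be the subsequence of the true prefix $x_{<i}$ selected by the first $i$ coins for index $k$. This string does not depend on the algorithm's output. For each fixed $i$, the $N$ pairs $(\by^k,\bz^{k,i})$ are independent and distributed as in Theorem~\ref{thm:vote}. By Hoeffding's inequality, more than half of the values $\vote_i(\by^k,\bz^{k,i})$ equal $x_i$, except with probability
\[
\exp\big(-2N/(10m)^2\big)\le n^{-2}.
\]
With probability at least $1-1/n$, this holds for all $i$ at once, and then $w=x$ by induction. Indeed, if $w_{<i}=x_{<i}$, then round $i$ begins with $\bz^k=\bz^{k,i}$ for every $k$, and so $w_i=x_i$. This proves Theorem~\ref{thm:main}, given Theorem~\ref{thm:vote}.

\section{A vote favors the next bit: Proof of Theorem~\ref{thm:vote}}\label{sec:vote}

Let $\bu$ be the prefix of $\by$ formed by the surviving bits of $x_{<i}$. Then $\bu$ and $\bz$ are independent and identically distributed, and hence so are
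\[
\bA:=W_i(\bu\circ1)\qquad\text{and}\qquad\bB:=W_i(\bz\circ1).
\]
Call $\bu$ \emph{typical} if $a_i\le|\bu|\le a_i+2m$. This holds whenever the integer $|\bu|$ is within $m$ of $(1-\delta)i$. Since $i-|\bu|\sim\Bin(i,\delta)$, it fails with probability at most $1/(100m)$ by \eqref{eq:m}. When $\bu$ is typical, let $\bg$ be what remains of $\bu$ after removing its first $a_i$ bits. Then $|\bg|\le2m$ and $\bA=\bg\circ1$.

We first show that comparing with $\bA$ would reveal $x_i$, and then that $\bB$ equals $\bA$ often enough.

\begin{lemma}\label{lem:order}
Suppose that $\bu$ is typical and that $x_i$ survives in $\by$. Then $W_i(\by)\succeq\bA$ if $x_i=1$, and $W_i(\by)\prec\bA$ if $x_i=0$.
\end{lemma}

\begin{proof}
The trace $\by$ begins with $\bu\circ x_i$. As $|\bg|\le2m$, its window $W_i(\by)$ begins with $\bg\circ x_i$. Now apply \eqref{eq:lex}.
\end{proof}

\begin{lemma}\label{lem:tie}
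$\Pr[\bA=\bB]\ge0.3/m$.
\end{lemma}

\begin{proof}
Let $S$ be the set of nonempty suffixes of $x_{<i}\circ1$ of length at most $2m+1$, so $|S|\le3m$. If $\bu$ is typical and the last $\min\{i,2m\}$ bits of $x_{<i}$ all survive, then $\bg$ is a suffix of $x_{<i}$, and so $\bA\in S$. By \eqref{eq:m}, we get $\Pr[\bA\in S]\ge1-\frac1{100m}-2m\delta\ge0.97$. The Cauchy--Schwarz inequality now gives
\[
\Pr[\bA=\bB]\ \ge\ \sum_{s\in S}\Pr[\bA=s]^2\ \ge\ \frac{\Pr[\bA\in S]^2}{|S|}\ \ge\ \frac{0.3}{m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vote}]
By symmetry and Lemma~\ref{lem:tie},
\[
\Pr[\bA\succeq\bB]=\Pr[\bA\preceq\bB]=\frac{1+\Pr[\bA=\bB]}2\ge\frac12+\frac{0.15}m .
\]
The hypothesis of Lemma~\ref{lem:order} fails with probability at most $\frac1{100m}+\delta\le\frac{0.02}m$. When it holds, we have the following:
\begin{enumerate}
\item If $x_i=1$ and $\bA\succeq\bB$, then $W_i(\by)\succeq\bA\succeq\bB$, so the vote is $1$.
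\item If $x_i=0$ and $\bA\preceq\bB$, then $W_i(\by)\prec\bA\preceq\bB$, so the vote is $0$.
\end{enumerate}
For either value of $x_i$, the vote therefore equals $x_i$ with probability at least $\frac12+\frac{0.15}m-\frac{0.02}m\ge\frac12+\frac1{10m}$.
\end{proof}

\end{document}
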